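\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Sharp Total-Support Uncertainty\\
for the Standard Mutually Unbiased Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li proved that, in every prime dimension $p\ge5$, the minimum total support of
a state in the standard complete set of mutually unbiased bases is $p^2-p+2$,
and classified and counted the extremizers. We give a short self-contained
proof of all three statements. Modulo a square root of $e^{2\pi i/p}-1$, a
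state becomes a truncated polynomial over $\F_p$, and its support size in each
basis becomes a nilpotency condition for an element of the Weyl algebra. The
bound follows by counting the roots of one polynomial in one variable. The
same count shows that every extremizer is a displaced odd function, which
reduces the classification to linear algebra. The total number of extremizing
rays takes the closed form $p^2\binom{(p^2-1)/2}{(p-3)/2}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fiorentino and Weigert \cite{FW} asked how few nonzero coordinates a state can
have, in total, in the standard complete set of mutually unbiased bases (MUBs)
of a prime dimension. They found a general lower bound and reported the exact
answer up to dimension seven. Li \cite{Li} solved the problem for all primes
$p\ge5$ and determined every case of equality. This paper gives a much shorter
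proof of Li's theorem, including the equality cases.

Throughout, $p\ge5$ is prime, $\omega=e^{2\pi i/p}$, $\kappa=(p-1)/2$, and
$J=\F_p\cup\{\infty\}$. We regard $\C^p$ as the space of functions on $\F_p$,
with computational basis $(e_b)_{b\in\F_p}$. The standard MUBs \cite{WF,BBRV}
are the orthonormal bases $\mathcal B_j=\{\phi_{j,b}:b\in\F_p\}$, $j\in J$,
where
\[
 \phi_{\infty,b}=e_b,
 \qquad
 \phi_{a,b}(x)=p^{-1/2}\omega^{ax^2+bx}\quad(a\in\F_p).
\]
Let $\mathcal S_p(\psi)$ be the number of pairs $(j,b)$ with
$\langle\phi_{j,b},\psi\rangle\ne0$, and put
$T_s(p)=\min_{\psi\ne0}\mathcal S_p(\psi)$.

\begin{theorem}[Exact support uncertainty and its extremizers]
\label{thm:main}
For every prime $p\ge5$,
\[
 T_s(p)=p^2-p+2.
\]
The extremizing rays are exactly those listed in
Theorem~\ref{thm:classification}, and their number is
\begin{equation}
 p^2\binom{(p^2-1)/2}{(p-3)/2}.
 \label{eq:total-count}
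\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{Li}, with the classification and the count in a more
compact form. Li's normal form and Li's count by minimum support are derived in
Corollaries~\ref{cor:normal-form} and~\ref{cor:count}. In terms of
measurements, the bound says that at most $2p-2$ of the $p(p+1)$ outcomes can
have probability zero. Applying Tao's uncertainty principle \cite{Tao} to pairs
of bases gives only $\mathcal S_p(\psi)\ge(p+1)^2/2$ \cite{FW}.

Our proof rests on an elementary fact about the ring $V=\F_p[y]/(y^p)$. The
derivative $\partial=d/dy$ is well defined on $V$, since $\partial y^p=0$.
Consider the $p+1$ operators
\begin{equation}
 \delta_\infty=y,
 \qquad
 \delta_a=\partial-2ay\quad(a\in\F_p),
 \label{eq:delta}
\end{equation}
where $y$ acts by multiplication.

\begin{theorem}[Weyl-algebra zero theorem]
\label{thm:zero}
Let $f\in V$ and $z_j\in\{0,\ldots,p\}$ satisfy $\delta_j^{\,p-z_j}f=0$ for all
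$j\in J$. Let $\eps\in\{0,1\}$, and suppose that $f$ has a nonzero term of
degree congruent to $\eps$ modulo $2$. Then there are integers $m_j\ge0$ with
\[
 z_j\le2m_j+\eps\quad(j\in J),
 \qquad
 \sum_{j\in J}m_j\le\kappa-\eps.
\]
In particular, $\sum_{j\in J}z_j\le(1+\eps)(p-1)\le2p-2$.
\end{theorem}

To pass from states to $V$, put $\lambda=\sqrt{\omega-1}$, write the state as a
polynomial in
\[
 y=\frac{\omega^x-1}{\lambda},
\]
and reduce its suitably scaled coefficients modulo $\lambda$. Each
$\mathcal B_j$ is the eigenbasis of an operator that reduces to $\delta_j$ and
whose eigenvalues reduce to zero. A state with $z_j$ zeros in $\mathcal B_j$
therefore reduces to a solution of $\delta_j^{\,p-z_j}f=0$, and
Theorem~\ref{thm:zero} gives the bound. The square root is what puts
translation and modulation on the same scale, so that one reduction serves all
$p+1$ bases.

For the equality case we read the same operator identity modulo $\lambda^2$.
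Three applications of Theorem~\ref{thm:zero} then show that an extremizer is
odd once its supports in two bases are centered at the origin. An odd vector
has $p+1$ automatic zeros and its other zeros come in pairs. Any $\kappa-1$
pairs can be prescribed, which explains \eqref{eq:total-count}.

Several of the ideas have a history. Reduction modulo $1-\omega$, under which
distinct roots of unity merge into a multiple root, is the basis of the proof
of Chebotar\"ev's theorem by Frenkel \cite{Frenkel} and by Goldstein,
Guralnick and Isaacs \cite{GGI}; Lemma~\ref{lem:support} is an operator version
of that step. The description of the MUBs as eigenbases is in \cite{BBRV}. The
action of the Weyl algebra on $V$ is classical, and its parallel with the
quantum Weyl algebra at a root of unity is well known; see \cite{BK,GLS}.
Representations of dimensions $(p\pm1)/2$, like the even and odd parts of $V$,
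also arise from the Weil representation in characteristic $p$ \cite{ZS}. The
incidences between MUB vectors and displaced parity eigenspaces form Segre's
configuration; see \cite{Bengtsson}. No result of these works is needed below.

\paragraph{Relation to Li's proof.}
Li expands a two-variable exponential sum in jets at $1-\omega$. Three ideas
from \cite{Li} reappear here: a root of multiplicity $m$ allows at most $2m+1$
zeros in a basis, by a heat-type recurrence; the bases with a single zero force
antisymmetry; and the bound itself shows that the constraint systems have full
rank. The change is to reduce the state and the operators in place of the sum.
This removes the induction on the support, the jet expansion and the estimate
of its order, the common-root analysis with its boundary case, the Gauss sums,
and every use of Tao's theorem.

\paragraph{Organization.}
Section~\ref{sec:setup} lists the operators we use. Section~\ref{sec:zero}
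constructs the reduction and proves Theorem~\ref{thm:zero}, and
Section~\ref{sec:bound} deduces the value of $T_s(p)$.
Sections~\ref{sec:rigidity} and~\ref{sec:classification} treat the extremizers.

\section{Preliminaries}
\label{sec:setup}

Inner products are linear in the second variable. For $\psi\ne0$ and $j\in J$,
put
\[
 S_j=\{b\in\F_p:\langle\phi_{j,b},\psi\rangle\ne0\},
 \qquad
 s_j=|S_j|,
 \qquad
 z_j=p-s_j,
 \qquad
 \sigma_j=\sum_{b\in S_j}b\in\F_p.
\]
A \emph{zero} of $\psi$ is a pair $(j,b)$ with $b\notin S_j$. Thus
$\mathcal S_p(\psi)=p(p+1)-\sum_jz_j$. For $a,c,\nu\in\F_p$, define unitary
operators
\begin{align*}
 (W_\infty\psi)(x)&=\omega^x\psi(x),
 &(W_a\psi)(x)&=\omega^{-a-2ax}\psi(x+1),\\
 (\Pi\psi)(x)&=\psi(-x),
 &(U_{c,\nu}\psi)(x)&=\omega^{-\nu x}\psi(x-c).
\end{align*}

\begin{lemma}[Action on the standard MUBs]
\label{lem:action}
For all $j\in J$ and $b\in\F_p$,
\[
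 W_j\phi_{j,b}=\omega^b\phi_{j,b},
 \qquad
 \Pi\phi_{j,b}=\phi_{j,-b},
 \qquad
 U_{c,\nu}\phi_{j,b}\in\C\,\phi_{j,b+\ell_j},
\]
where $\ell_\infty=c$ and $\ell_a=-\nu-2ac$ for $a\in\F_p$.
\end{lemma}

\begin{proof}
For $j=\infty$ this is immediate. For $j=a$, substitute $x+1$, $-x$ and $x-c$
for $x$ in $ax^2+bx$.
\end{proof}

So $\Pi$ replaces $S_j$ by $-S_j$, and $U_{c,\nu}$ replaces $S_j$ by
$S_j+\ell_j$. We call $\psi$ \emph{even} if $\Pi\psi=\psi$ and \emph{odd} if
$\Pi\psi=-\psi$. An odd vector satisfies
\begin{equation}
 0\notin S_j
 \quad\text{and}\quad
 S_j=-S_j
 \qquad(j\in J).
 \label{eq:odd-zeros}
\end{equation}

\section{Weyl-algebra zero theorem}
\label{sec:zero}

\paragraph{Proof architecture.}
We first realize $V$ as the reduction of a lattice in $\C^p$. We then turn
support sizes into equations in $V$. Finally we prove
Theorem~\ref{thm:zero} by solving these equations with a Gaussian integrating
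factor.

\subsection{Algebraic preliminaries}

Fix $\lambda\in\C$ with $\lambda^2=\omega-1$, and put
$\mathcal O=\mathbb Z[\lambda]$ and $K=\Q(\lambda)$. The number $\lambda$ is a
root of
\[
 \frac{(1+T^2)^p-1}{T^2}=\sum_{i=1}^p\binom piT^{2i-2}.
\]
This monic polynomial is Eisenstein at $p$ and has constant term $p$. Hence
$\mathcal O/\lambda\mathcal O=\F_p$ and $\lambda^{2p-2}\in p\mathcal O$.
Give $\C^p$ the pointwise product, and define
\[
 y(x)=\frac{\omega^x-1}{\lambda},
 \qquad
 L=\mathcal O[y]\subset K^p.
\]
Since $\omega=1+\lambda^2$, the values of $y$ lie in $\lambda\mathcal O$, and
\begin{equation}
 y(b)\equiv\lambda b\pmod{\lambda^2\mathcal O}
 \qquad(b\in\F_p).
 \label{eq:y-values}
\end{equation}
Write $\bar\psi$ for the class of $\psi\in L$ in $L/\lambda L$, and call
$\psi\in L$ \emph{primitive} if $\bar\psi\ne0$.

\begin{lemma}[Truncated polynomial model]
\label{lem:model}
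We have $L/\lambda L=\F_p[y]/(y^p)=V$. Every nonzero vector in $K^p$ is a
scalar multiple of a primitive vector.
\end{lemma}

\begin{proof}
The function $y$ takes $p$ distinct values, so $1,y,\ldots,y^{p-1}$ is a
$K$-basis of $K^p$. The monic relation $\prod_{b\in\F_p}(y-y(b))=0$ shows that
it is also an $\mathcal O$-basis of $L$, and this relation reduces to $y^p=0$.
For the second assertion, clear denominators and divide by $\lambda$ as often
as possible within $L$. The process stops, because $\lambda^{2p-2}L\subset pL$
and $L$ is a free abelian group.
\end{proof}

\subsection{Support equations}

\begin{lemma}[Reduction of the support conditions]
\label{lem:support}
For each $j\in J$, the operator $D_j=(W_j-1)/\lambda$ maps $L$ into $L$ and
induces $\delta_j$ on $V$. Every nonzero $\psi\in L$ satisfies
\begin{equation}
 D_j^{s_j}\psi\equiv\lambda\sigma_jD_j^{s_j-1}\psi\pmod{\lambda^2L}.
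 \label{eq:support}
\end{equation}
In particular, $\delta_j^{\,p-z_j}\bar\psi=0$.
\end{lemma}

\begin{proof}
The operator $D_\infty$ is multiplication by $y$. For $a\in\F_p$, choose an
integer $h\ge0$ congruent to $-a$ modulo $p$. We have
$\omega^x=1+\lambda y(x)$ and $y(x+1)=\omega y(x)+\lambda$. Hence, for every
polynomial $g$ over $\mathcal O$,
\begin{align*}
 W_a\,g(y)
 &=(1+\lambda^2)^h(1+\lambda y)^{2h}\,g(y+\lambda+\lambda^2y)\\
 &\equiv g(y)+\lambda\bigl(g'(y)+2hy\,g(y)\bigr)\pmod{\lambda^2L}.
\end{align*}
This proves the first assertion. By Lemma~\ref{lem:action},
$D_j\phi_{j,b}=y(b)\phi_{j,b}$. As $\psi$ is a combination of the $\phi_{j,b}$
with $b\in S_j$,
\[
 \prod_{b\in S_j}\bigl(D_j-y(b)\bigr)\psi=0.
\]
Expanding the product and using \eqref{eq:y-values} gives \eqref{eq:support}.
\end{proof}

\subsection{The zero bound}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Write $f=\sum_{d=0}^{p-1}f_dy^d$. In $V[t]$, put
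$E_t=\sum_{i=0}^{\kappa}(-ty^2)^i/i!$, the truncation of $e^{-ty^2}$. Then
\[
 E_tf=\sum_{d=0}^{p-1}c_d(t)y^d,
 \qquad
 c_d(t)=\sum_{0\le i\le d/2}\frac{(-t)^i}{i!}f_{d-2i},
\]
and $c_d'=-c_{d-2}$ for $d\ge2$. Since $y^{2\kappa+1}=0$, we have
$\partial E_a=-2ayE_a$, and therefore $\partial(E_ag)=E_a\delta_ag$ for all
$a\in\F_p$ and $g\in V$. The hypotheses now read
\[
 \partial^{\,p-z_a}(E_af)=0\quad(a\in\F_p),
 \qquad
 y^{p-z_\infty}f=0.
\]
All exponents $d$ are smaller than $p$, so these equations give
\begin{equation}
 c_d(a)\ne0\ \Longrightarrow\ z_a\le p-1-d,
 \qquad\qquad
 f_d\ne0\ \Longrightarrow\ z_\infty\le d.
 \label{eq:two-implications}
\end{equation}

Let $N=p-1-\eps$ and $P=c_N$. Up to nonzero factors, the coefficients of $P$
are all the $f_d$ with $d\equiv\eps\pmod 2$. Thus $P\ne0$ and
$\deg P\le\kappa-\eps$. For $a\in\F_p$, let $m_a\ge0$ be the order of vanishing
of $P$ at $a$, and put $m_\infty=\kappa-\eps-\deg P$. Then
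$\sum_{j\in J}m_j\le\kappa-\eps$.

Since $m_a<p$, we have $c_{N-2m_a}(a)=\pm P^{(m_a)}(a)\ne0$, so
\eqref{eq:two-implications} gives $z_a\le2m_a+\eps$. The leading coefficient of
$P$ is a multiple of $f_{N-2\deg P}=f_{2m_\infty+\eps}$, so
\eqref{eq:two-implications} also gives $z_\infty\le2m_\infty+\eps$. Finally,
\[
 \sum_{j\in J}z_j\le2(\kappa-\eps)+(p+1)\eps=(1+\eps)(p-1).\qedhere
\]
\end{proof}

\section{Exact complete-MUB uncertainty}
\label{sec:bound}

\begin{theorem}[The sharp bound]
\label{thm:bound}
Every nonzero $\psi\in\C^p$ has at most $2p-2$ zeros, and this number is
attained. Thus $T_s(p)=p^2-p+2$. Every extremizer is a scalar multiple of a
primitive vector, and its zero counts have the form
\begin{equation}
 z_j=2m_j+1,
 \qquad
 m_j\in\mathbb Z_{\ge0},
 \qquad
 \sum_{j\in J}m_j=\kappa-1.
 \label{eq:profile}
\end{equation}
\end{theorem}

\begin{proof}
Let $H\ni\psi$ be the space of vectors orthogonal to $\phi_{j,b}$ for every
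zero $(j,b)$ of $\psi$. After the factors $p^{-1/2}$ are dropped, the equations
of $H$ have coefficients in $K$. So $H$ contains a nonzero vector of $K^p$, and
hence a primitive vector $\psi'$. By Lemma~\ref{lem:support} and
Theorem~\ref{thm:zero}, $\psi'$ has at most $2p-2$ zeros, and the same follows
for $\psi$. The vector $e_1-e_{-1}$ attains the bound: it has $p-2$ zeros in
$\mathcal B_\infty$ and the $p$ zeros $(a,0)$, $a\in\F_p$.

Suppose that $\psi$ has $2p-2$ zeros. Then $\dim H=1$, since otherwise we could
impose one more zero. Hence $\psi$ is a multiple of $\psi'$. Equality in
Theorem~\ref{thm:zero} requires $\eps=1$ and \eqref{eq:profile}.
\end{proof}

The main intermediate result of \cite{Li} is now a consequence.

\begin{corollary}[Li's parabolic zero bound]
\label{cor:parabolic}
If $\psi\in\C^p$ has exactly $k\ge2$ nonzero coordinates, then
$F(a,b)=\sum_x\psi(x)\omega^{ax^2+bx}$ vanishes at no more than
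$p+2\lfloor k/2\rfloor-2$ points of $\F_p^2$.
\end{corollary}

\begin{proof}
Since $F(a,b)=\sqrt p\,\langle\phi_{-a,-b},\psi\rangle$, the number of such
points is at most $2p-2-z_\infty=p+k-2$. By \eqref{eq:profile}, equality
requires $z_\infty=p-k$ to be odd, that is, $k$ to be even.
\end{proof}

\section{Rigidity of equality}
\label{sec:rigidity}

So far we have used \eqref{eq:support} only modulo $\lambda$. Its right-hand
side records where the zeros lie.

\begin{theorem}[Extremizers are displaced odd vectors]
\label{thm:rigidity}
For every extremizer $\psi$ there is exactly one pair $(c,\nu)\in\F_p^2$ such
that $U_{c,\nu}^{-1}\psi$ is odd.
\end{theorem}

\begin{proof}
By \eqref{eq:profile}, $0<s_j<p$ for all $j$. Applying $U_{c,\nu}^{-1}$ changes
$(\sigma_\infty,\sigma_0)$ to $(\sigma_\infty-s_\infty c,\ \sigma_0+s_0\nu)$,
so exactly one pair $(c,\nu)$ makes both sums zero. Both vanish for an odd
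vector, by \eqref{eq:odd-zeros}. This proves uniqueness. By
Theorem~\ref{thm:bound}, it remains to show that a primitive extremizer $\psi$
with $\sigma_0=\sigma_\infty=0$ is odd.

Since $\Pi y=-y(1+\lambda y)^{p-1}$, the ring automorphism $\Pi$ preserves $L$
and induces $y\mapsto-y$ on $V$. An even primitive vector $\chi$ therefore
reduces to a nonzero even polynomial. For such $\chi$ and for
$w_j\in\{0,\ldots,p\}$, Theorem~\ref{thm:zero} with $\eps=0$ gives
\begin{equation}
 \delta_j^{\,p-w_j}\bar\chi=0\ \text{ for all }j\in J
 \quad\Longrightarrow\quad
 \sum_{j\in J}\lceil w_j/2\rceil\le\kappa.
 \label{eq:even-bound}
\end{equation}
Put $\psi_\pm=\psi\pm\Pi\psi\in L$. Below, $s_j,z_j,m_j,\sigma_j$ always refer
to $\psi$. The vector $\Pi\psi$ has support sizes $s_j$ and label sums
$-\sigma_j$. Adding and subtracting \eqref{eq:support} for $\psi$ and for
$\Pi\psi$, we obtain
\begin{equation}
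 D_j^{s_j}\psi_\pm\equiv\lambda\sigma_jD_j^{s_j-1}\psi_\mp
 \pmod{\lambda^2L}.
 \label{eq:pm}
\end{equation}

\medskip
\noindent\textbf{Step 1: $\psi_+\in\lambda^2L$.}
By \eqref{eq:pm}, for every $j$,
\[
 D_j^{s_j+1}\psi_+\equiv\lambda\sigma_jD_j^{s_j}\psi_-\equiv0
 \pmod{\lambda^2L},
\]
and for $j\in\{0,\infty\}$ already $D_j^{s_j}\psi_+\in\lambda^2L$. Suppose that
$\psi_+\notin\lambda^2L$. Then one of $\psi_+$ and $\psi_+/\lambda$ is an even
primitive vector $\chi$. It satisfies the hypothesis of \eqref{eq:even-bound}
with $w_j=z_j=2m_j+1$ for $j\in\{0,\infty\}$, and $w_j=z_j-1=2m_j$ otherwise.
But then $\sum_j\lceil w_j/2\rceil=\sum_jm_j+2=\kappa+1$, a contradiction.

\medskip
\noindent\textbf{Step 2: every $\sigma_j$ is zero.}
Since $\psi_-=2\psi-\psi_+$, Step~1 and \eqref{eq:pm} give
$\sigma_j\delta_j^{s_j-1}\bar\psi=0$. If some $\sigma_j$ were nonzero,
Theorem~\ref{thm:zero} would apply to $\bar\psi$ with this one $z_j$ increased
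by $1$, and would give $2p-1\le2p-2$.

\medskip
\noindent\textbf{Step 3: $\psi_+=0$.}
By \eqref{eq:profile}, at least $(p+1)-(\kappa-1)=\kappa+3$ indices $j$ have
$z_j=1$. The elements of $\F_p$ sum to zero, so for these $j$ the unique zero
of $\psi$ in $\mathcal B_j$ has label $-\sigma_j=0$. As $\phi_{j,0}$ is even,
it is also orthogonal to $\psi_+$. If $\psi_+\ne0$, a primitive multiple of it
is thus an even vector with a zero in $\kappa+3$ different bases. This
contradicts Lemma~\ref{lem:support} and \eqref{eq:even-bound}. Hence $\psi$ is
odd.
\end{proof}

\section{Classification and enumeration of extremizers}
\label{sec:classification}

Let $\mathcal P=\{1,\ldots,\kappa\}$, a set of representatives for
$\F_p^\times/\{\pm1\}$. The vectors $e_\rho-e_{-\rho}$, $\rho\in\mathcal P$,
form a basis of the odd subspace. For $\mathcal E\subset J\times\mathcal P$
with $|\mathcal E|=\kappa-1$, define
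\[
 M_{\mathcal E}
 =\bigl(\langle\phi_{j,b},e_\rho-e_{-\rho}\rangle\bigr)
   _{(j,b)\in\mathcal E,\ \rho\in\mathcal P},
 \qquad
 \psi_{\mathcal E}
 =\sum_{\rho=1}^{\kappa}(-1)^\rho
   \det\bigl(M_{\mathcal E}^{(\rho)}\bigr)\,(e_\rho-e_{-\rho}),
\]
where the rows are in any fixed order and $M_{\mathcal E}^{(\rho)}$ omits
column $\rho$.

\begin{theorem}[Classification of all extremizers]
\label{thm:classification}
The map
\[
 (c,\nu,\mathcal E)\longmapsto\C\,U_{c,\nu}\psi_{\mathcal E}
\]
is a bijection from $\F_p^2\times\binom{J\times\mathcal P}{\kappa-1}$ onto the
set of extremizing rays. With $\ell_j$ as in Lemma~\ref{lem:action}, the zeros
of $U_{c,\nu}\psi_{\mathcal E}$ are exactly
\begin{equation}
 (j,\ell_j)\quad(j\in J)
 \qquad\text{and}\qquad
 (j,\ell_j\pm b)\quad((j,b)\in\mathcal E).
 \label{eq:zero-set}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rigidity} and Lemma~\ref{lem:action}, it suffices to treat
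odd vectors, with $c=\nu=0$. Given $\mathcal E$, the $\kappa-1$ conditions
$\langle\phi_{j,b},\psi\rangle=0$, $(j,b)\in\mathcal E$, have a nonzero
solution in the $\kappa$-dimensional odd subspace. By \eqref{eq:odd-zeros},
every such solution has the
\[
 (p+1)+2(\kappa-1)=2p-2
\]
zeros \eqref{eq:zero-set}. By Theorem~\ref{thm:bound}, it is an extremizer and
has no other zero. The solution space is a line, since otherwise a further zero
could be imposed. Thus $M_{\mathcal E}$ has rank $\kappa-1$, and by Cramer's
rule $\psi_{\mathcal E}$ spans this line. Different sets $\mathcal E$ give
different zero sets, hence different rays.

Conversely, by \eqref{eq:odd-zeros}, the $2p-2$ zeros of an odd extremizer
consist of the $p+1$ zeros $(j,0)$ and $\kappa-1$ pairs $(j,\pm b)$. These
pairs form a set $\mathcal E$ as above.
\end{proof}

Separating the constraints with $j=\infty$ from the others gives the
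description in \cite[Lemma~6.1 and Theorem~6.2]{Li}.

\begin{corollary}[Li's normal form]
\label{cor:normal-form}
Let $1\le r\le\kappa$, $\mathcal R\in\binom{\mathcal P}{r}$ and
$\mathcal C\in\binom{\F_p\times\mathcal P}{r-1}$. The kernel of
\[
 M_{\mathcal C,\mathcal R}
 =\Bigl(\omega^{\alpha\rho^2}(\omega^{b\rho}-\omega^{-b\rho})\Bigr)
   _{(\alpha,b)\in\mathcal C,\ \rho\in\mathcal R}
\]
is spanned by a vector $q$ with no zero entry; equivalently, all maximal minors
are nonzero. The extremizing rays correspond bijectively to the data
$(r,c,\nu,\mathcal R,\mathcal C)$, with $c,\nu\in\F_p$, through
\[
 \psi(c\pm\rho)=\pm q_\rho\,\omega^{-\nu(c\pm\rho)}\quad(\rho\in\mathcal R),
 \qquad
 \psi=0\text{ elsewhere}.
\]
The zeros of $\psi$ in $\mathcal B_a$ have the labels $-\nu-2ac$ and
$-\nu-2ac\pm b$ with $(-a,b)\in\mathcal C$. The computational basis has minimum
support if and only if each $\alpha\in\F_p$ is the first coordinate of at most
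$\kappa-r$ elements of $\mathcal C$.
\end{corollary}

\begin{proof}
Each $\mathcal E$ in Theorem~\ref{thm:classification} is uniquely of the form
\[
 \mathcal E=\bigl(\{\infty\}\times(\mathcal P\setminus\mathcal R)\bigr)
 \cup\{(-\alpha,b):(\alpha,b)\in\mathcal C\}.
\]
For the odd vector $\sum_\rho q_\rho(e_\rho-e_{-\rho})$, the first group of
constraints says that $q$ is supported in $\mathcal R$, and the second then
says that $M_{\mathcal C,\mathcal R}\,q=0$. So this kernel is a line. The zero
labels, and the fact that $q_\rho\ne0$ for $\rho\in\mathcal R$, are read off
from \eqref{eq:zero-set}. If $\mathcal E$ has $m_j$ elements with first
coordinate $j$, then $s_j=p-1-2m_j$. Since $m_\infty=\kappa-r$, the last
assertion follows.
\end{proof}

\begin{corollary}[Enumeration of extremizers]
\label{cor:count}
The number of extremizing rays is \eqref{eq:total-count}. Their minimum
supports take exactly the values $2r$ with $1\le r\le\kappa-1$. Put
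$\mu=\kappa-r$ and $G_m(t)=\sum_{i=0}^{m}\binom\kappa it^i$. The number of
extremizing rays with minimum support $2r$ is
\begin{align}
 N_{2r}(p)
 &=p^2\,[t^{\kappa-1}]\bigl(G_\mu(t)^{p+1}-G_{\mu-1}(t)^{p+1}\bigr)
 \label{eq:count-difference}\\
 &=(p+1)p^2\binom\kappa r\,[t^{r-1}]
   \int_0^1\Bigl(G_{\mu-1}(t)+u\binom\kappa\mu t^\mu\Bigr)^p\,du.
 \label{eq:count-Li}
\end{align}
\end{corollary}

\begin{proof}
Since $|J\times\mathcal P|=(p^2-1)/2$ and $\kappa-1=(p-3)/2$,
Theorem~\ref{thm:classification} gives \eqref{eq:total-count}. As
$s_j=2(\kappa-m_j)$, the minimum support is $2r$ exactly when
$\max_jm_j=\mu$. The $m_j$ sum to $\kappa-1\ge1$, so $1\le\mu\le\kappa-1$.
Every such $\mu$ occurs: take one $m_j$ equal to $\mu$ and $\kappa-1-\mu$
others equal to $1$.

The number of sets $\mathcal E$ with all $m_j\le m$ is
$[t^{\kappa-1}]G_m(t)^{p+1}$, which proves \eqref{eq:count-difference}. The
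integral in \eqref{eq:count-Li} equals
\[
 \frac{G_\mu(t)^{p+1}-G_{\mu-1}(t)^{p+1}}{(p+1)\binom\kappa\mu t^\mu}.
\]
Since $\binom\kappa\mu=\binom\kappa r$ and $\mu+r-1=\kappa-1$, the two formulas
agree.
\end{proof}

Formula \eqref{eq:count-Li} is that of \cite[Corollary~6.7]{Li}.
Theorems~\ref{thm:bound} and~\ref{thm:classification} and
Corollary~\ref{cor:count} together prove Theorem~\ref{thm:main}.

\begin{remark}[Low-dimensional counts]
For $p=5$ and $p=7$, formula \eqref{eq:total-count} gives $25\cdot12=300$ and
$49\binom{24}{2}=13524$. When $p=7$, the two elements of $\mathcal E$ lie
either in one basis or in two, so
\[
 N_2(7)=49\cdot8\binom32=1176,
 \qquad
 N_4(7)=49\binom82\cdot3^2=12348.
\]
These values agree with \cite{Li}. For $p=11$ there are
$121\binom{60}{4}=59003835$ extremizing rays.
\end{remark}

\section{Conclusion}

Reduction modulo $\sqrt{\omega-1}$ turns the $p+1$ standard MUBs into the
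operators $y$ and $\partial-2ay$ on $\F_p[y]/(y^p)$. A single root count for
these operators gives the sharp bound. Combined with the next term of the
support congruence, it also shows that every extremizer is odd about a point of
phase space. An extremizing ray is then specified freely by that point and by
$(p-3)/2$ symmetric pairs of zeros.

\section*{Data availability}
The paper uses no data, and no proof depends on machine computation.

\end{document}
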